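\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\disc}{disc}
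\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Computing modular forms from unary theta series]
{Computing Vector Valued Modular Forms\\ from Unary Theta Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raum's theorem that modular forms for Weil
representations, Jacobi forms of lattice index, and linear equivalences of
special divisors can be computed.  The derivatives of unary theta series form a
matrix whose determinant is a power of~$\eta$.  This identity turns the
computation of modular forms, for lattices of any signature and in any weight,
into one explicit system of linear equations over~$\QQ$.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:introduction}

An even lattice $\cL$ of signature $(2,n)$ gives rise to a modular
variety~$X_\cL$, which carries special divisors $Z(m,\mu)$; the definitions are
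in Section~\ref{sec:divisors}.  Raum showed that the relations among these
divisors can be found algorithmically~\cite[Theorem~1.1]{Ra16}.  The purpose of
this paper is to give a simpler proof.  As in~\cite{Ra16}, we assume that
$n > 2$, and we denote the hyperbolic plane by~$\cU$.

\begin{theorem}[Raum]
\label{thm:divisors}
There is an algorithm whose input is a lattice
$\cL = \cU \oplus \cU(N) \oplus \cL'(-1)$, where $\cL'$ is even and positive
definite, together with special divisors $Z_1, \ldots, Z_s$ on~$X_\cL$, and whose
output is a basis of the group of all $b \in \ZZ^s$ such that $\sum_j b_j Z_j$ is
linearly equivalent to zero.
\end{theorem}

In small cases the method can be carried out by hand.  For $N = 1$ and
$\cL' = (2)$, inverting one $2 \times 2$ matrix of $q$-series leads to the
classical relation
\begin{gather*}
  Z(1,0) \sim 7\, Z(\tfrac{1}{4}, 1)
\text{.}
\end{gather*}

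\subsection{Vector valued modular forms and Jacobi forms}

Theorems of Borcherds and Bruinier express relations of special divisors in terms
of modular forms for the Weil representation~$\rho_\cL$.  The problem solved
in~\cite{Ra16} is to compute these modular forms, and this is the part that we
simplify.

\begin{theorem}
\label{thm:modularforms}
Let $\cL$ be an even lattice of any signature, and let $k \in \frac{1}{2}\ZZ$.
Algorithm~\ref{alg:main} computes, to any given precision, a basis of
$\rmM_k(\rho_\cL)$ with rational Fourier coefficients.
\end{theorem}

This includes Raum's result on Jacobi forms~\cite[Theorem~1.3]{Ra16}.

\begin{corollary}
\label{cor:jacobi}
For every $k \in \ZZ$ and every even, positive definite lattice~$\cL$, a basis of
the space $\rmJ_{k,\cL}$ of Jacobi forms can be computed to any given precision.
\end{corollary}

Raum first replaces $\cL$ by a positive definite lattice with the same
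discriminant form~\cite[Theorem~1.2]{Ra16}, a step that he justifies by means of
Siegel modular forms.  He then passes to Jacobi forms, and restricts their formal
Fourier expansions to more and more lines, on which an algorithm for scalar index
is available.  A dimension formula tells him when to stop, and a modularity
criterion for formal expansions shows that the process does stop.

Other algorithms have been found since.  Williams~\cite{Wi18,Wi20} constructs
spanning sets from Poincar\'e series and Jacobi Eisenstein series, whose
coefficients he evaluates through local representation numbers.  The algorithm of
Magnusson and Raum~\cite{MR23} covers all congruence representations in integral
weight $k \ge 2$.  It rests on a theorem of Raum and Xi\`a about spanning by
products of Eisenstein series.

We need none of these tools.  The facts about modular forms that enter the proof
of Theorem~\ref{thm:modularforms} are the transformation laws of unary theta
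series, $\eta$, and~$E_2$, and the description of the ring of level one forms as
$\CC[E_4,E_6]$.

\subsection{Unary theta series and diagonal lattices}

The proof goes as follows.  For the lattice~$(2d)$, $d > 0$, derivatives of theta
series form a square matrix~$W_d$, which is invertible at every point of the upper
half plane.  Its inverse transpose serves the lattice~$(-2d)$ equally well.
Kronecker products then give such a matrix~$W$ for every diagonal lattice,
whatever its signature.  Multiplication by $W^{-1}$ turns a vector valued modular
form into a list of level one forms.  Finally, every lattice has a diagonal
sublattice of finite index.

The individual ingredients are not new.  The closest work is that of Wang and
Williams~\cite[proof of Theorem~2.4]{WW23}.  They reduce Jacobi forms of positive
definite index to the weak Jacobi forms of Eichler and Zagier by passing to a
diagonal sublattice, and they point to earlier computations of this kind in the
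physics literature.  Wronskians of unary theta series are known to be powers
of~$\eta$; see~\cite{Kr86} and~\cite[Proposition~3.9]{DP17}.  We reprove this by
the usual comparison of weight and order, as in~\cite{Ma07}.  Describing modules
of modular forms by square matrices is the method of Bantay and
Gannon~\cite{BG07}, and a determinant criterion for bases, with an application to
tensor products, is given in~\cite[Section~2]{LWZ26}.  What we add is the
observation that $W_d$ and its inverse settle the computational problem for all
signatures at once.  In particular, neither a positive definite model of the
discriminant form nor the theory of Jacobi forms is needed for
Theorem~\ref{thm:divisors}.

We make no claim about running time.  A diagonal sublattice may have a much larger
discriminant than~$\cL$, and we have not implemented the algorithm.

\subsection{Characters}

To pass from Theorem~\ref{thm:modularforms} to Theorem~\ref{thm:divisors} we quote
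the same theorems of Borcherds and Bruinier as~\cite{Ra16} does.  A Borcherds
product of weight~$0$ transforms with a character of finite order, which is
disregarded in~\cite{Ra16}.  With that convention our proof is complete before
Section~\ref{ssec:characters}.  That section is a supplement with no counterpart
in~\cite{Ra16}.  It computes the character, so that Theorem~\ref{thm:divisors}
also holds for linear equivalence in the strict sense.


\section{Discriminant forms and diagonal lattices}
\label{sec:lattices}

All lattices are even and non-degenerate.  We write
$\langle \,\cdot\,,\,\cdot\, \rangle$ for the bilinear form, and
$Q(x) = \langle x,x \rangle/2$.  The dual of $\cL$ is~$\cL^\#$, and
$\disc \cL = \cL^\#/\cL$.  Put $e(x) = \exp(2\pi i x)$.

Elements of $\Mp_2(\ZZ)$ are pairs $(\gamma,\omega)$, where
$\gamma \in \SL_2(\ZZ)$ and $\omega$ is a holomorphic square root of the
automorphy factor of~$\gamma$ on the upper half plane~$\HS$.  This group is
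generated by
$T = \big( \left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right), 1 \big)$ and
$S = \big( \left(\begin{smallmatrix} 0&-1\\1&0 \end{smallmatrix}\right), \sqrt{\tau} \big)$.
If $\cL$ has signature $(b^+,b^-)$, its Weil representation is the unitary
representation on $\CC[\disc \cL]$ given by
\begin{gather*}
  \rho_\cL(T)\, \frake_\mu = e\big(Q(\mu)\big)\, \frake_\mu
\text{,}\qquad
  \rho_\cL(S)\, \frake_\mu
=
  \frac{e\big((b^- - b^+)/8\big)}{\sqrt{|\disc \cL|}}
  \sum_{\delta \in \disc \cL} e\big(-\langle \mu,\delta \rangle\big)\, \frake_\delta
\text{.}
\end{gather*}
We view it as a matrix representation with respect to the basis~$\frake_\mu$.
The formulas show that
\begin{gather}
\label{eq:weil_operations}
  \rho_{\cL(-1)} = \overline{\rho_\cL} = (\rho_\cL^{-1})^\tr
\quad\text{and}\quad
  \rho_{\cL_1 \oplus \cL_2} = \rho_{\cL_1} \otimes \rho_{\cL_2}
\text{.}
\end{gather}

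A lattice is \emph{diagonal} if it has the form
$(2d_1) \oplus \cdots \oplus (2d_\ell)$ with nonzero integers~$d_j$ of either
sign.  Every lattice $\cL$ has a diagonal sublattice of finite index: compute an
orthogonal basis of $\cL \otimes \QQ$, and clear denominators.  The next lemma is
standard; compare~\cite[Proposition~3.1]{Br14}, where it is credited to
Scheithauer.

\begin{lemma}
\label{la:sublattice}
Let $\cK \subseteq \cL$ be a sublattice of finite index.  The injective linear map
\begin{gather*}
  \iota :\, \CC[\disc \cL] \longrightarrow \CC[\disc \cK]
\text{,}\qquad
  \frake_{\mu + \cL} \longmapsto \sum_{x \in \cL/\cK} \frake_{\mu + x + \cK}
\end{gather*}
intertwines $\rho_\cL$ and $\rho_\cK$.
\end{lemma}

\begin{proof}
For $T$, use $Q(\mu + x) \equiv Q(\mu) \pmod{1}$.  For $S$, let
$\delta \in \cK^\#$.  The sum
$\sum_{x \in \cL/\cK} e(-\langle x,\delta \rangle)$ equals $[\cL:\cK]$ if
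$\delta \in \cL^\#$, and it vanishes otherwise.  The claim follows because
$|\disc \cK| = [\cL:\cK]^2\, |\disc \cL|$.
\end{proof}


\section{Vector valued modular forms and unary theta series}
\label{sec:theta}

Let $\rho$ be a finite dimensional unitary representation of $\Mp_2(\ZZ)$ such
that $\rho(T)$ has finite order, and let $k \in \frac{1}{2}\ZZ$.  The space
$\rmM^!_k(\rho)$ consists of the holomorphic functions $f$ on $\HS$ that satisfy
\begin{gather*}
  f(\gamma\tau) = \omega(\tau)^{2k}\, \rho(\gamma,\omega)\, f(\tau)
\quad\text{for all } (\gamma,\omega) \in \Mp_2(\ZZ)
\end{gather*}
and whose expansion in $q = e(\tau)$ has only finitely many negative exponents.
We write $\ord f$ for the smallest exponent that occurs, and $\rmM_k(\rho)$ for
the subspace defined by $\ord f \ge 0$.  For trivial~$\rho$ this is the
space~$\rmM_k$ with basis $E_4^a E_6^b$, where $a, b \ge 0$ and $4a + 6b = k$.
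Recall that $\eta$ and $\Delta = \eta^{24}$ have no zeros on~$\HS$.

\begin{lemma}
\label{la:maximum}
If $f \in \rmM^!_k(\rho)$ and $\ord f \ge k/12$, then $f = \eta^{2k} v$ for a
constant vector~$v$.  In particular, $\ord f > k/12$ implies $f = 0$.
\end{lemma}

\begin{proof}
For a suitable integer $M > 0$, the quotient $g = f/\eta^{2k}$ is a holomorphic
function of $e(\tau/M)$ on the whole unit disc.  Its norm is
$\SL_2(\ZZ)$-invariant, and every orbit in $\HS$ contains a point with imaginary
part at least $\sqrt{3}/2$.  Hence $\|g\|$ attains its maximum inside the disc,
and $g$ is constant by the maximum principle.
\end{proof}

Fix an integer $d > 0$.  We identify $\disc\, (\pm 2d)$ with $\ZZ/2d\ZZ$, so that
$Q(r) = \pm r^2/4d$, and we use the representatives $-d < r \le d$.  By Poisson
summation~\cite[\S 5]{EZ85}, the series
$\Theta(\tau,z) = \sum_{r \in \ZZ} q^{r^2/4d}\, e(rz)\, \frake_r$ satisfies
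\begin{gather*}
  \Theta(\tau+1, z) = \rho_{(2d)}(T)\, \Theta(\tau,z)
\text{,}\qquad
  \Theta\big( \tfrac{-1}{\tau}, \tfrac{z}{\tau} \big)
=
  \sqrt{\tau}\, e\big( \tfrac{d z^2}{\tau} \big)\, \rho_{(2d)}(S)\, \Theta(\tau,z)
\text{.}
\end{gather*}
For $\nu \ge 0$ set
\begin{gather*}
  \theta_\nu(\tau) = \sum_{r \in \ZZ} r^\nu\, q^{r^2/4d}\, \frake_r
\text{.}
\end{gather*}
Comparing the coefficients of $z^0$ and $z^1$ above, we see that $\theta_0$ and
$\theta_1$ are modular forms of type $\rho_{(2d)}$ and of weight $\frac{1}{2}$
and~$\frac{3}{2}$.  The Serre derivative
$\frac{1}{2\pi i}\partial_\tau - \frac{k}{12} E_2$ maps $\rmM_k(\rho)$ to
$\rmM_{k+2}(\rho)$.  We therefore obtain forms
$\vartheta_\nu \in \rmM_{\nu + 1/2}(\rho_{(2d)})$ by setting
\begin{gather*}
  \vartheta_0 = \theta_0
\text{,}\qquad
  \vartheta_1 = \theta_1
\text{,}\qquad
  \vartheta_{\nu+2}
=
  4d\, \big( \tfrac{1}{2\pi i}\partial_\tau - \tfrac{2\nu+1}{24} E_2 \big)\, \vartheta_\nu
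\text{.}
\end{gather*}
Let $W_d$ be the $2d \times 2d$ matrix whose columns are the $\vartheta_\nu$ with
\begin{gather*}
  \nu \in I := \{0, 1, \ldots, 2d\} \setminus \{2d-1\}
\text{.}
\end{gather*}

\begin{proposition}
\label{prop:wronskian}
We have $W_d = \diag\big( q^{r^2/4d} \big)_{-d < r \le d}\; A(q)$ with
$A \in \GL_{2d}(\QQ[[q]])$, and
\begin{gather*}
  \det W_d = \det A(0) \cdot \eta^{4d^2 + 2}
\text{.}
\end{gather*}
In particular, $W_d(\tau)$ is invertible for every $\tau \in \HS$.
\end{proposition}

\begin{proof}
Since $\frac{4d}{2\pi i} \partial_\tau \theta_\nu = \theta_{\nu+2}$, induction
shows that $\vartheta_\nu - \theta_\nu$ is a $\QQ[[q]]$-linear combination of
$\theta_{\nu-2}, \theta_{\nu-4}, \ldots$.  Thus $W_d$ is the product of
$(\theta_\nu)_{\nu \in I}$ and a unipotent matrix over~$\QQ[[q]]$, and it suffices
to prove the first claim for $(\theta_\nu)_{\nu \in I}$.

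After division by $q^{r^2/4d}$, the entries in row~$r$ of this matrix lie
in~$\ZZ[[q]]$.  Their constant terms are $r^\nu$ if $|r| < d$, and
$d^\nu + (-d)^\nu$ if $r = d$.  A vector in the kernel of the matrix of constant
terms is thus a polynomial $p(x) = \sum_{\nu \in I} c_\nu x^\nu$ with
\begin{gather*}
  p(r) = 0 \quad\text{for all integers } |r| < d
\text{,}\qquad
  p(d) + p(-d) = 0
\text{.}
\end{gather*}
The even part of $p$ has degree at most $2d$ and vanishes at the $2d+1$ integers
$|r| \le d$.  The odd part has degree less than $2d-1$ and vanishes at the $2d-1$
integers $|r| < d$.  Hence $p = 0$, which proves the first claim.

It follows that $\det W_d$ is a modular form of type $\det \rho_{(2d)}$ with
leading coefficient $\det A(0) \ne 0$.  Its weight and its order are
\begin{gather*}
  \sum_{\nu \in I} \big( \nu + \tfrac{1}{2} \big) = 2d^2 + 1
\quad\text{and}\quad
  \sum_{-d < r \le d} \frac{r^2}{4d} = \frac{2d^2 + 1}{12}
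\text{.}
\end{gather*}
Lemma~\ref{la:maximum} now gives the second claim.
\end{proof}

We can therefore define
\begin{gather*}
  W_{-d} = (W_d^{-1})^\tr
\quad\text{and}\quad
  W_\cK = W_{d_1} \otimes \cdots \otimes W_{d_\ell}
\end{gather*}
for any diagonal lattice $\cK = (2d_1) \oplus \cdots \oplus (2d_\ell)$.  Assign
the weight $\pm(\nu + \frac{1}{2})$ to column~$\nu$ of $W_{\pm d}$, and add
weights in Kronecker products.  Denote the columns of $W_\cK$ by~$F_j$ and their
weights by~$w_j$.  Set $h = \big\lceil (|d_1| + \cdots + |d_\ell|)/4 \big\rceil$.

\begin{corollary}
\label{cor:diagonal}
The products
\begin{gather}
\label{eq:products}
  \Delta^{-h} E_4^a E_6^b\, F_j
\text{,}\qquad
  a, b \ge 0 \text{,}\quad 4a + 6b = k - w_j + 12h
\text{,}
\end{gather}
are linearly independent elements of $\rmM^!_k(\rho_\cK)$, and their span contains
$\rmM_k(\rho_\cK)$.  Their Fourier coefficients are rational and computable.
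\end{corollary}

\begin{proof}
By Proposition~\ref{prop:wronskian}, both $W_d$ and
$W_d^{-1} = A^{-1} \diag(q^{-r^2/4d})$ are holomorphic on~$\HS$ and have
computable rational expansions of order at least~$-d/4$.  So the same is true of
$W_\cK$ and~$W_\cK^{-1}$, with order at least~$-h$.  The law
\begin{gather*}
  W_\cK(\gamma\tau)
=
  \rho_\cK(\gamma,\omega)\; W_\cK(\tau)\; \diag\big( \omega(\tau)^{2w_j} \big)
\end{gather*}
holds for $\cK = (2d)$, $d > 0$.  By~\eqref{eq:weil_operations} it passes to
inverse transposes and Kronecker products, so it holds for all diagonal~$\cK$.
Hence $F_j \in \rmM^!_{w_j}(\rho_\cK)$.  The products~\eqref{eq:products} are
linearly independent because $W_\cK$ is invertible.

Given $f \in \rmM_k(\rho_\cK)$, the vector $(g_j) = \Delta^h\, W_\cK^{-1} f$ is
holomorphic on~$\HS$ and has order at least~$0$.  The transformation law shows
that $g_j \in \rmM_{k - w_j + 12h}$.  Thus $f = \Delta^{-h} \sum_j g_j F_j$ lies
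in the span of~\eqref{eq:products}.
\end{proof}


\section{Computing modular forms}
\label{sec:algorithm}

\begin{algorithm}
\label{alg:main}
Let $\cL$ be a lattice, $k \in \frac{1}{2}\ZZ$, and $B > 0$.  The following steps
produce the Fourier expansions of a basis of $\rmM_k(\rho_\cL)$ up to
exponent~$B$.
\begin{enumerate}[1:]
\item Find a diagonal sublattice $\cK \subseteq \cL$ of finite index.  Let $\iota$
be as in Lemma~\ref{la:sublattice}.
\item Expand the products~\eqref{eq:products} up to exponent $\max\{B, k/12\}$.
\item Find a rational basis of the space of those linear combinations
$f = \sum_m a(m)\, q^m$ of these products that satisfy
\begin{gather}
\label{eq:system}
  a(m) = 0 \quad\text{for } m < 0
\text{,}\qquad
  a(m) \in \im \iota \quad\text{for } 0 \le m \le k/12
\text{.}
\end{gather}
\item Return $\iota^{-1} f$ for each element $f$ of this basis.
\end{enumerate}
\end{algorithm}

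\begin{proof}[Proof of correctness of Algorithm~\ref{alg:main} and of Theorem~\ref{thm:modularforms}]
The exponents of the finitely many products~\eqref{eq:products} are at least $-2h$
and have bounded denominators.  Hence \eqref{eq:system} is a finite system of
linear equations over~$\QQ$.  We have to show that its space of complex solutions
is $\iota\, \rmM_k(\rho_\cL)$.

By Lemma~\ref{la:sublattice} and Corollary~\ref{cor:diagonal}, every element of
$\iota\, \rmM_k(\rho_\cL) \subseteq \rmM_k(\rho_\cK)$ is a solution.  Conversely,
let $f$ be a solution, so that $f \in \rmM_k(\rho_\cK)$.  Since $\rho_\cK$ is
unitary and preserves $\im \iota$, it commutes with the orthogonal projection
$\Pi$ onto $(\im \iota)^\perp$.  Therefore $\Pi f \in \rmM_k(\rho_\cK)$, and
$\ord \Pi f > k/12$ by~\eqref{eq:system}.  Lemma~\ref{la:maximum} gives
$\Pi f = 0$.  So $f$ takes values in $\im \iota$, and
$\iota^{-1} f \in \rmM_k(\rho_\cL)$.
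\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jacobi}]
Let $\cL$ be positive definite of rank~$\ell$.  The classical theta
decomposition~\cite[p.~210]{Zi89} is the isomorphism from
$\rmM_{k - \ell/2}(\rho_{\cL(-1)})$ to $\rmJ_{k,\cL}$ given by
\begin{gather*}
  \sum_{m,\mu} a(m,\mu)\, q^m \frake_\mu
\longmapsto
  \sum_{m \in \ZZ,\, r \in \cL^\#}
  a\big( m - Q(r),\, r + \cL \big)\, q^m\, e(\langle r,z \rangle)
\text{.}
\end{gather*}
Apply it to the output of Algorithm~\ref{alg:main}.
\end{proof}

\begin{example}
\label{ex:rank_one}
For $d = 1$ we have
\begin{gather*}
  W_1
=
  \begin{pmatrix}
    1 + 2q + 2q^4 + \cdots & -\frac{1}{6} (1 - 70q - 120q^2 - \cdots) \\[3pt]
    q^{1/4} (2 + 2q^2 + \cdots) & \frac{1}{6}\, q^{1/4} (10 + 48q + 250q^2 + \cdots)
  \end{pmatrix}
\text{,}\qquad
  \det W_1 = 2\eta^6
\text{.}
\end{gather*}
The second column, multiplied by $-6$, is the form of weight $\frac{5}{2}$
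in~\cite[Table~1]{Ra16}.  The columns of $W_{-1}$ are $f_0/12$ and $f_1/2$, where
\begin{align*}
  f_0
&=
  (10 + 108q + \cdots)\, \frake_0 + q^{-1/4} (1 - 64q + \cdots)\, \frake_1
  \in \rmM^!_{-1/2}(\rho_{(-2)})
\text{,}
\\
  f_1
&=
  (-2 - 12q + \cdots)\, \frake_0 + q^{-1/4} (1 + 8q + \cdots)\, \frake_1
  \in \rmM^!_{-5/2}(\rho_{(-2)})
\text{.}
\end{align*}
\end{example}


\section{Linear equivalences of special divisors}
\label{sec:divisors}

From now on $\cL = \cU \oplus \cU(N) \oplus \cL'(-1)$ has signature $(2,n)$ with
$n > 2$.  Fix a basis $u, u'$ of the first summand with $Q(u) = Q(u') = 0$ and
$\langle u,u' \rangle = 1$.  Let $\cD$ be one of the two components of
\begin{gather*}
  \big\{ [z] \in \mathbb{P}(\cL \otimes \CC) \,:\,
         Q(z) = 0,\ \langle z, \overline{z} \rangle > 0 \big\}
\text{.}
\end{gather*}
Let $\Gamma$ be the group of isometries of $\cL$ that preserve $\cD$ and act
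trivially on $\disc \cL$, and put $X_\cL = \Gamma \backslash \cD$.  For
$\mu \in \disc \cL$ and $0 < m \in \ZZ - Q(\mu)$, the special divisor $Z(m,\mu)$
is the $\Gamma$-invariant divisor
\begin{gather*}
  Z(m,\mu) = \sum_{\lambda \in \mu,\; Q(\lambda) = -m} \lambda^\perp
\text{,}\qquad
  \lambda^\perp = \{ [z] \in \cD \,:\, \langle z,\lambda \rangle = 0 \}
\text{.}
\end{gather*}
For other $m > 0$ the sum is empty.  Note that $Z(m,\mu) = Z(m,-\mu)$.

A \emph{modular function with character} is a nonzero meromorphic function $F$
on~$\cD$ such that $F \circ \gamma = \chi(\gamma) F$ for a character $\chi$
of~$\Gamma$ of finite order.  We say that its divisor is linearly equivalent to
zero \emph{up to a character}.  It is linearly equivalent to zero if we can take
$\chi = 1$.

The principal part of $f = \sum a(m,\mu)\, q^m \frake_\mu$ is the sum of its terms
with $m < 0$.  We quote the theorems of Borcherds~\cite[Theorem~13.3]{Bo98} and
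Bruinier in the form given in~\cite[Theorems~1.1 and~1.2]{Br14}, where the
quadratic form has the opposite sign.

\begin{theorem}[Borcherds, Bruinier]
\label{thm:products}
\leavevmode
\begin{enumerate}[(i)]
\item If $f \in \rmM^!_{1-n/2}(\rho_\cL)$ has integral principal part, then there
is a meromorphic modular form $\Psi(f)$ for~$\Gamma$, with a multiplier system of
finite order, that has weight $a(0,0)/2$ and divisor
$\frac{1}{2} \sum_{\mu} \sum_{m > 0} a(-m,\mu)\, Z(m,\mu)$.
\item Every meromorphic modular form for $\Gamma$ whose divisor is a linear
combination of special divisors is a constant multiple of some~$\Psi(f)$.
\end{enumerate}
\end{theorem}

Fix special divisors $Z_j = Z(m_j,\mu_j)$, $1 \le j \le s$.  For $b \in \ZZ^s$ put
\begin{gather*}
  Z_b = \sum_j b_j Z_j
\quad\text{and}\quad
  P_b = \sum_j b_j\, q^{-m_j} (\frake_{\mu_j} + \frake_{-\mu_j})
\text{.}
\end{gather*}

\begin{corollary}
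\label{cor:criterion}
The divisor $Z_b$ is linearly equivalent to zero up to a character if and only if
some $f \in \rmM^!_{1-n/2}(\rho_\cL)$ has principal part $P_b$ and $a(0,0) = 0$.
\end{corollary}

\begin{proof}
If $f$ exists, use $\Psi(f)$.  Conversely, suppose that $F$ has divisor $Z_b$ and
a character of order~$t$.  Then $F^t$ is a constant multiple of some $\Psi(f)$,
and $a(0,0) = 0$ because the weight is~$0$.  We claim that $f/t$ has principal
part~$P_b$.

Let $c(-m,\mu)$, $m > 0$, be the coefficients of $f - tP_b$.  They are even
in~$\mu$, by the transformation law of $f$ under~$S^2$, and
$\sum c(-m,\mu) Z(m,\mu) = 0$.  Suppose that $c(-m,\mu) \ne 0$, with $m$ maximal.
Choose $\lambda_0 \in \mu$ orthogonal to $u$ and~$u'$, and set
$\lambda = \lambda_0 + u - (m + Q(\lambda_0))\, u'$.  This vector lies in~$\mu$,
is primitive in $\cL^\#$, and has $Q(\lambda) = -m$.  So $\lambda^\perp$ occurs in
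the above sum of divisors with multiplicity
$\sum_{0 \ne r \in \ZZ} c(-r^2 m, r\mu) = 2c(-m,\mu) \ne 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}, up to characters]
Choose an integer $p \ge \max_j m_j$.  Any form $f$ as in
Corollary~\ref{cor:criterion} lies in $\Delta^{-p}\, \rmM_{1 - n/2 + 12p}(\rho_\cL)$.
Algorithm~\ref{alg:main} provides a basis of this space with rational Fourier
coefficients.  The conditions in Corollary~\ref{cor:criterion} are then finitely
many homogeneous linear equations over~$\QQ$ in $b$ and the coordinates of~$f$.
Eliminate the latter, and solve the remaining equations over~$\ZZ$.  This yields a
basis of the group $R \subseteq \ZZ^s$ of relations up to a character.
\end{proof}

\begin{example}
Let $\cL = \cU \oplus \cU \oplus (-2)$.  With the forms of
Example~\ref{ex:rank_one}, we find
\begin{gather*}
  \frac{E_4^2\, (E_4 f_0 - E_6 f_1)}{6 \Delta} - 126 f_0
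=
  2 q^{-1}\, \frake_0 - 14 q^{-1/4}\, \frake_1 + O(q^{3/4})
\text{.}
\end{gather*}
This gives the relation in the introduction.  The corresponding modular function
is the quotient $\chi_{35}^2 / \chi_{10}^7$ of Igusa's cusp forms.
\end{example}

\subsection{Computing the character}
\label{ssec:characters}

To single out the strict relations in~$R$, we use two general facts about
arithmetic groups.
\begin{enumerate}[(a)]
\item A lattice in a connected simple Lie group with finite center and real rank
at least~$2$ has finite abelianization, by Kazhdan's
theorem~\cite[Chapter~1]{BHV08}.  As $n > 2$, this applies to a subgroup of finite
index in~$\Gamma$.  Hence $\Gamma$ has finite abelianization.
\item There is an algorithm that computes finitely many generators of a subgroup
of finite index in $G(\ZZ)$, given equations for the linear algebraic
$\QQ$-group~$G$, a membership test for the subgroup, and a bound for its
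index~\cite[Algorithm~B]{GS80}.  It applies to $\Gamma \subseteq \mathrm{O}(\cL)$,
whose index is at most $2\, |\mathrm{Aut}(\disc \cL)|$.
\end{enumerate}

\begin{lemma}
\label{la:character}
Given $\gamma \in \Gamma$, one can compute $x_1(\gamma), \ldots, x_s(\gamma) \in \QQ$
such that $\chi(\gamma) = e\big( \sum_j b_j x_j(\gamma) \big)$ for every modular
function $F$ with character $\chi$ and divisor~$Z_b$.
\end{lemma}

\begin{proof}
The normalization $\langle z,u \rangle = 1$ identifies $\cD$ with the usual tube
domain in~$\CC^n$, which is convex.  In these coordinates $\Gamma$ acts by
rational maps, and $\lambda^\perp$ is the divisor of the polynomial
$\langle z,\lambda \rangle$.  All of these are defined over~$\QQ$.

By~(a), an exhaustive search finds an identity
$\gamma^t \prod_\nu \alpha_\nu \beta_\nu \alpha_\nu^{-1} \beta_\nu^{-1} = 1$
in~$\Gamma$ with $t \ge 1$.  Write this word as $g_1 \cdots g_r$.  Choose a base
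point~$z_0$ and, for each letter $g$ among $\gamma, \alpha_\nu, \beta_\nu$, a
polygonal path $\sigma_g$ in~$\cD$ from $z_0$ to~$g z_0$ that has vertices in
$\QQ(i)^n$ and avoids all~$Z_j$.  Such paths exist because the complement of
the~$Z_j$ is open and connected.  To the letter $g^{-1}$ assign the reverse of
$g^{-1} \sigma_g$.  The paths $g_1 \cdots g_{a-1}\, \sigma_{g_a}$,
$1 \le a \le r$, join to form a loop~$\sigma$.  The form
$\Omega = \mathrm{d}F / (2\pi i F)$ is $\Gamma$-invariant, so the contributions of
the commutators to its integral cancel.  Hence
\begin{gather*}
  \chi(\gamma)
=
  e\Big( \int_{\sigma_\gamma} \Omega \Big)
=
  e\Big( \frac{1}{t} \int_\sigma \Omega \Big)
\text{.}
\end{gather*}

Let $C \subset \cD$ be the convex hull of~$\sigma$, and let $\Lambda_j$ be the
finite set of vectors $\lambda$ in the definition of~$Z_j$ for which
$\lambda^\perp$ meets~$C$.  Near~$C$, the quotient of $F$ by
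$\prod_j \prod_{\lambda \in \Lambda_j} \langle z,\lambda \rangle^{b_j}$ has
neither zeros nor poles, and $\sigma$ is contractible in~$C$.  Thus
$\int_\sigma \Omega = \sum_j b_j y_j$, where $y_j$ is the sum over
$\lambda \in \Lambda_j$ of the winding numbers of $\langle z,\lambda \rangle$
along~$\sigma$.  We set $x_j(\gamma) = y_j/t$.

It remains to see that these steps are effective.  The quadratic form
$\lambda \mapsto 2 |\langle z,\lambda \rangle|^2 / \langle z,\overline{z} \rangle - Q(\lambda)$
is positive definite, and its value is $m_j$ if $\lambda$ occurs in~$Z_j$ and
$z \in \lambda^\perp$.  On a compact semialgebraic subset of~$\cD$ defined
over~$\QQ$, Tarski's decision procedure for the real numbers~\cite{Ta51} yields a
positive lower bound for its eigenvalues.  This leaves finitely many~$\lambda$,
and the same procedure decides which $\lambda^\perp$ meet the set.  So we can test
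candidates for the base point and the paths until we find suitable ones, and we
can list the~$\Lambda_j$.  Finally, the winding numbers are integers given by
integrals of explicit rational functions without poles, and it suffices to
evaluate them with error less than~$\frac{1}{2}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:divisors}]
Compute generators of $\Gamma$ by~(b).  By Lemma~\ref{la:character}, the divisor
$Z_b$ is linearly equivalent to zero if and only if $b \in R$ and
$\sum_j b_j x_j(\gamma) \in \ZZ$ for each generator~$\gamma$.  Solving these
finitely many congruences in~$R$ gives the required basis.
\end{proof}


\begin{thebibliography}{LWZ26}

\bibitem[BG07]{BG07}
P.~Bantay and T.~Gannon, \emph{Vector-valued modular functions for the modular
group and the hypergeometric equation}, Commun. Number Theory Phys. \textbf{1}
(2007), 651--680.

\bibitem[BHV08]{BHV08}
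B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property~(T)},
Cambridge University Press, Cambridge, 2008.

\bibitem[Bor98]{Bo98}
R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians},
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bru14]{Br14}
J.~H. Bruinier, \emph{On the converse theorem for Borcherds products},
J. Algebra \textbf{397} (2014), 315--342, arXiv:1210.4821.

\bibitem[DP17]{DP17}
S.~Das and R.~Pal, \emph{Jacobi forms and differential operators: odd weights},
J. Number Theory \textbf{179} (2017), arXiv:2002.00814.

\bibitem[EZ85]{EZ85}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser,
Boston, 1985.

\bibitem[GS80]{GS80}
F.~Grunewald and D.~Segal, \emph{Some general algorithms. I: Arithmetic groups},
Ann. of Math. (2) \textbf{112} (1980), 531--583.

\bibitem[Kra86]{Kr86}
J.~Kramer, \emph{Jacobiformen und Thetareihen}, Manuscripta Math. \textbf{54}
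(1986), 279--322.

\bibitem[LWZ26]{LWZ26}
J.~Li, H.~Wang, and B.~Zhang, \emph{Free modules of vector-valued modular forms
and applications to Jacobi forms}, arXiv:2610.39270, 2026.

\bibitem[Mas07]{Ma07}
G.~Mason, \emph{Vector-valued modular forms and linear differential operators},
Int. J. Number Theory \textbf{3} (2007), 377--390.

\bibitem[MR23]{MR23}
T.~Magnusson and M.~Raum, \emph{On the computation of general vector-valued
modular forms}, Math. Comp. \textbf{92} (2023), arXiv:2202.06676.

\bibitem[Rau16]{Ra16}
M.~Raum, \emph{Computing genus~$1$ Jacobi forms}, Math. Comp. \textbf{85} (2016),
931--960, arXiv:1212.1834.

\bibitem[Tar51]{Ta51}
A.~Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed.,
University of California Press, Berkeley, 1951.

\bibitem[Wil18]{Wi18}
B.~Williams, \emph{Poincar\'e square series for the Weil representation},
Ramanujan J. \textbf{47} (2018), arXiv:1704.06758.

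\bibitem[Wil20]{Wi20}
B.~Williams, \emph{A construction of antisymmetric modular forms for Weil
representations}, Math. Z. \textbf{296} (2020), arXiv:1810.13004.

\bibitem[WW23]{WW23}
H.~Wang and B.~Williams, \emph{On weak Jacobi forms of rank two}, J. Algebra
\textbf{634} (2023), arXiv:2102.11190.

\bibitem[Zie89]{Zi89}
C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg
\textbf{59} (1989), 191--224.

\end{thebibliography}

\end{document}
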